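\documentclass[runningheads,envcountsame]{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\pls}[1]{\textup{pLS}$(#1)$}
\newcommand{\dist}{\textup{dist}}
\newcommand{\ov}{\overline}

\begin{document}

\title{On the hardness of losing weight by any means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study permissive local search for the valued constraint satisfaction
problem: given an instance, a feasible solution and an integer $k$, one must
find a better solution, at any distance, whenever there is one within Hamming
distance $k$. We classify the classical and the parameterized complexity of
this problem for every finite set of cost functions over every finite domain.
If the cost functions satisfy a decidable condition, the problem can be solved
in time $2^{O(k^2)}n^{O(1)}$. Otherwise it is W[1]-hard, and under the
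Exponential Time Hypothesis the exponent of exhaustive search is optimal up to
a constant factor. In particular, when there are no hard constraints,
permissive local search is W[1]-hard unless the optimum itself can be found in
polynomial time.
\end{abstract}

\section{Introduction}

A local search algorithm keeps a feasible solution of an optimization problem
and tries to improve it by changing at most $k$ variables. A larger $k$ lets it
escape more local optima, but trying all such changes takes time $n^{O(k)}$.
One would therefore like to know for which problems a solution that is not
locally optimal can be improved much faster.

The valued constraint satisfaction problem (VCSP) is a general setting for this
question. An instance is a weighted sum of cost functions, each depending on a
few variables over a finite domain, and infinite costs express hard
constraints. \textsc{Min-Ones}, \textsc{Max Cut}, \textsc{Multiway Cut} and
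minimum cost homomorphism problems are special cases. When the cost functions
come from a fixed set $\Gamma$, the complexity of finding the optimum is known.
Thapper and \v{Z}ivn\'y~\cite{TZ} settled the case of finite costs. The general
case follows from~\cite{KKR,KO} and the CSP dichotomy of Bulatov~\cite{Bulatov}
and Zhuk~\cite{Zhuk}.

Local search is less well understood. Its parameterized complexity, with $k$ as
the parameter, has been studied for a number of individual
problems~\cite{Fellows,MarxTSP,Szeider}. Krokhin and Marx~\cite{KM} classified
it for Boolean \textsc{Min-Ones}: the problem is fixed-parameter tractable
(FPT) for Horn and for flip separable relations, and W[1]-hard otherwise. That
theorem is about \emph{strict} search, where the better solution must itself
lie within distance $k$. Strict search can be hard even when optimization is
easy, as for \textsc{Vertex Cover} in bipartite graphs~\cite{KM}. In
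\emph{permissive} search, introduced by Marx and Schlotter~\cite{MS}, the
algorithm may return any better solution, and may give up only if there is none
within distance $k$. This is the version that determines whether a solution
that is not locally optimal can be improved at all.

The journal version of~\cite{KM} considers permissive search for Boolean
\textsc{Min-Ones}, and asks whether permissive search can be FPT for a problem
whose optimization and strict search versions are both hard. Gaspers et
al.~\cite{Gaspers} showed that it can, for \textsc{Vertex Cover} on certain
sparse graphs, and asked for a wider range of such problems. Garvardt et
al.~\cite{Garvardt} proved that permissive search is W[1]-hard for
\textsc{Max Cut}. Related classifications treat solutions of prescribed
size~\cite{BM}, or measure distance by constraints instead of
variables~\cite{Anand}. We know of no classification of permissive search
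beyond Boolean \textsc{Min-Ones}.

In this paper, we classify permissive local search for every finite set of cost
functions over every finite domain, with respect to both parameterized
complexity (Theorem~\ref{thm:fpt}) and classical complexity
(Theorem~\ref{thm:poly}). There are two familiar reasons why improvement can be
easy. An improving move may split into pieces that can be found by branching,
or the objective may be submodular on the moves under consideration. We show
that, after a preprocessing step that generalizes the Horn case, there are no
other reasons. The proof of Theorem~\ref{thm:fpt} does not use the CSP
dichotomy. For finite costs we deduce that the existence of a nearby better
solution is of no help: either the optimum can be found in polynomial time, or
permissive search is W[1]-hard (Corollary~\ref{cor:finite}).

The proof builds on several earlier ideas. The preprocessing uses known
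feasible solutions to shrink the domain of each variable. This is close to the
block-finite languages of Kolmogorov, Krokhin and Rol\'{\i}nek~\cite{KKR}, and
to retractions by polynomials in universal algebra~\cite{HM,Maroti}. We then
reduce an improving move to a two-state switch that we call an edge. Edges are
analogues, for tuples, of the pairs of domain values studied in~\cite{KZ,TZ}.
Branching for minimal moves is taken from~\cite{KM}, and Gaspers et
al.~\cite{Gaspers} already combine colour coding with a polynomial-time global
algorithm.

Section~\ref{sec:prelim} gives the definitions, including the condition that
separates the two cases. Section~\ref{sec:fpt} contains the parameterized
classification and Section~\ref{sec:poly} the classical one. Two auxiliary
lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\textbf{Valued CSP.} Let $D$ be a finite set. A \emph{cost function} is a map
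$\varphi:D^d\to\mathbb Q\cup\{\infty\}$. Relations are identified with cost
functions that take only the values $0$ and $\infty$. A \emph{language}
$\Gamma$ is a finite set of cost functions, and $r$ denotes their largest
arity. A \emph{$\Gamma$-formula} on a set $V$ of variables is a sum
$I=\sum_i c_i\varphi_i(\ov x_i)$. Here $\varphi_i\in\Gamma$, the \emph{scope}
$\ov x_i$ is a tuple of variables, and the \emph{weight} $c_i$ is a nonnegative
rational. An assignment $f:V\to D$ is \emph{feasible} if $I(f)<\infty$, and
\emph{optimal} if it is feasible and minimizes $I$. The number of variables on
which $f$ and $g$ differ is $\dist(f,g)$.

As is usual in the algebraic theory~\cite{CCCJZ}, $0\cdot\infty=\infty$. This
convention adds nothing if $\Gamma$ consists of relations and finite-valued
functions. In constructions we allow additive constants, which can be dropped,
and equality constraints, which can be removed by identifying variables. We
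study the following problem, and write $n$ for the length of its input.
\begin{center}
\fbox{\parbox{0.9\linewidth}{
\pls{\Gamma}\\[5pt]
\begin{tabular}{rp{0.8\linewidth}}
\emph{Input:} & A $\Gamma$-formula $I$, a feasible assignment $f$, and an
integer $k$.\\[3pt]
\emph{Task:} & Find an assignment $g$ with $I(g)<I(f)$, or correctly report
that no such $g$ has $\dist(f,g)\le k$.
\end{tabular}}}
\end{center}
Note that the weights are part of the input, whereas in \textsc{Min-Ones} every
variable has weight one.

\medskip\noindent
\textbf{Admissible operations.} We also need \emph{multi-sorted} languages.
These have finitely many sorts, each with a finite domain, and every variable
and every argument of a cost function has a sort. An operation $p$ consists of
one map $p_\sigma$ for each sort $\sigma$, and it acts on tuples and
assignments coordinatewise. A \emph{polymorphism} is an operation that maps
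feasible assignments of any formula to feasible assignments.

Let $\ell\ge1$ and $m\ge0$. An operation is \emph{admissible of type
$(\ell,m)$} if, in every formula, $p(a_1,\dots,a_\ell;b_1,\dots,b_m)$ is optimal
whenever the $a_i$ are optimal and the $b_j$ are feasible. Unary admissible
operations are those of type $(1,0)$. Setting all weights to zero shows that
admissible operations are polymorphisms. For tuples $s,t$ with the same sorts,
put
\begin{align*}
Z(s,t)&=\{p(s,t)\mid p\text{ admissible of type }(2,0)\},\\
N(s,t)&=\{p(s;t)\mid p\text{ admissible of type }(1,1)\}.
\end{align*}
The set $Z(s,t)$ is the closure of $\{s,t\}$ under the admissible operations of
type $(2,0)$, and it contains $N(s,t)$ and $N(t,s)$.

A function is \emph{expressible} if it has the form
$\delta(\ov x)=\min_{\ov y}J(\ov x,\ov y)$ for a formula $J$. Expressible
functions are closed under nonnegative rational linear combinations. The next
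lemma is a variant of the standard Galois theory of valued
constraints~\cite{CCCJZ,TZ}.

\begin{lemma}\label{lem:dual}
The following hold in every multi-sorted language.
\begin{enumerate}
\item[(a)] For each type $(\ell,m)$ there is a formula $H_{\ell,m}$ whose
assignments are the operations of arity $\ell+m$. All projections are feasible,
and the optimal assignments are the admissible operations of type $(\ell,m)$.
Admissibility is decidable.
\item[(b)] For each $m$ there is a probability distribution, whose support is
the set of all admissible operations of type $(1,m)$, such that
\begin{equation}\label{eq:avg}
\mathbb E_p\,\delta(p(a;b_1,\dots,b_m))\le\delta(a)
\end{equation}
for every expressible $\delta$ that is finite at $a,b_1,\dots,b_m$.
\item[(c)] Each of $Z(s,t)$ and $N(s,t)$ is the set of minimizers of an
expressible function that is finite at $s$ and $t$. If an expressible $\delta$
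is finite at $s$ and $t$, then it is finite on $Z(s,t)$, and its minimizers
within $Z(s,t)$ are closed under the admissible operations of type $(2,0)$.
\end{enumerate}
\end{lemma}

\noindent
\textbf{Relative cores.} Let $\Lambda$ be a nonempty finite set. The language
$\Gamma^\Lambda$ has the sorts $\sigma\in D^\Lambda$, each with domain $D$. It
contains a copy of $\varphi\in\Gamma$ with argument sorts
$\sigma_1,\dots,\sigma_d$ whenever
$\varphi(\sigma_1(\lambda),\dots,\sigma_d(\lambda))<\infty$ for all
$\lambda\in\Lambda$. Thus a $\Gamma^\Lambda$-formula is the same thing as a
$\Gamma$-formula together with feasible assignments $w_\lambda$,
$\lambda\in\Lambda$. The sort of a variable $x$ is
$\sigma_x=(w_\lambda(x))_{\lambda\in\Lambda}$.

The \emph{rank} of a unary operation $Q$ at $\sigma$ is $|Q_\sigma(D)|$. The
rank of a composition is at most the rank of each factor. Hence some unary
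admissible operation of $\Gamma^\Lambda$ has the least possible rank at every
sort, and a power $e$ of it satisfies $e\circ e=e$. We call such an $e$ a
\emph{retraction}, and put $C_\sigma=e_\sigma(D)$. Minimality has two
consequences.
\begin{itemize}
\item Every unary admissible operation is injective on every $C_\sigma$.
\item If a unary admissible $Q$ has the least possible rank at certain sorts,
then some retraction has the same images as $Q$ at these sorts. Indeed, a power
of $Q\circ e$ does.
\end{itemize}
A \emph{relative core} of $\Gamma$ is a language $\Delta$ obtained from some
$\Gamma^\Lambda$ and some retraction by restricting each sort $\sigma$ to
$C_\sigma$ and adding the unary relation $\{c\}$ for every $c\in C_\sigma$. A
value $c\in C_\sigma$ is \emph{regular} if $c=P(\sigma)$ for some
$|\Lambda|$-ary polymorphism $P$ of $\Gamma$. A tuple or an assignment is
regular if all its values are. Let $\|J\|$ be the total weight of a formula $J$
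times the largest absolute value of a finite cost in $\Gamma$.

\begin{lemma}\label{lem:core}
Let $\Delta$ be a fixed relative core obtained from $\Gamma^\Lambda$.
\begin{enumerate}
\item[(a)] From a $\Delta$-formula $J$ one can compute in polynomial time a
$\Gamma^\Lambda$-formula $J^\sharp$ with $O(1)$ new variables, and with new
weights of size $O(\|J\|+1)$. There is a fixed assignment $z_0$ of the new
variables such that $J^\sharp(a,z_0)=J(a)$ for every assignment $a$ of $J$. If
$J$ has a feasible assignment, then $\min J^\sharp=\min J$. Otherwise
$\min J^\sharp>\|J\|$.
\item[(b)] The admissible operations of $\Gamma^\Lambda$ of type $(\ell,m)$ are
the operations $q_\sigma(\ov x;\ov y)=P(\ov x;\ov y,\sigma)$, where $P$ is
admissible of type $(\ell,m+|\Lambda|)$ for $\Gamma$.
\item[(c)] The admissible operations of $\Delta$ are idempotent and preserve
regular values. Their restrictions to sorts $\sigma_1,\dots,\sigma_d$, and the
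regular values of these sorts, can be computed from $\Gamma$, the sets
$C_{\sigma_i}$ and the relation
$\{(\sigma_1(\lambda),\dots,\sigma_d(\lambda))\mid\lambda\in\Lambda\}$ alone.
\end{enumerate}
\end{lemma}

We can now state the condition that governs the classification. For tuples
$s,t$ and a set $L$ of coordinates, $s^L$ is the tuple that agrees with $t$ on
$L$ and with $s$ on the complement $\ov L$.

\begin{definition}\label{def:tame}
Let $s,t$ be regular tuples with the same sorts in a relative core. The pair
$(s,t)$ is an \emph{edge} if $Z(s,t)$ is the disjoint union of $N(s,t)$ and
$N(t,s)$. The \emph{height} $h$ is then $0$ on $N(s,t)$ and $1$ on $N(t,s)$.
The edge is \emph{reversible} if $h(p(s,t))\ne h(p(t,s))$ for every admissible
$p$ of type $(2,0)$. It is \emph{flip separable} if
\begin{equation}\label{eq:flip}
\varphi(s^L)+\varphi(s^{\ov L})\le\varphi(s)+\varphi(t)
\end{equation}
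for every set $L$ and every constraint $\varphi$ of $\Gamma^\Lambda$, applied
to coordinates of the edge, that is finite at $s$, $t$ and $s^L$. The language
$\Gamma$ is \emph{tame} if, in each of its relative cores, every reversible
edge with at most $2r$ coordinates is flip separable.
\end{definition}

An edge behaves like a single bit. It is reversible when that bit can be
negated by a gadget. For a Boolean relation, \eqref{eq:flip} says that the
difference of two nested flip sets is a flip set, which is the condition
of~\cite{KM}. Tameness requires it only for bits that can be negated.

\medskip\noindent
\textbf{Parameterized complexity.} We refer to~\cite{DF} for the basic notions.
We call \pls{\Gamma} \emph{W[1]-hard} if there is a parameterized reduction
from \textsc{Independent Set} such that $f$ can be improved within distance $k$
for yes-instances, and $f$ is optimal for no-instances. An FPT algorithm for
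\pls{\Gamma} would then imply $\textup{FPT}=\textup{W[1]}$. We use three known
results.
\begin{itemize}
\item Under the Exponential Time Hypothesis (ETH), \textsc{Independent Set}
cannot be solved in time $F(k)n^{o(k)}$ for any computable $F$~\cite{Chen}.
\item One can construct, in time $2^{O(k)}n^{O(1)}$, a family of maps from an
$n$-element set to $\{1,\dots,k\}$ such that every subset of size at most $k$
is mapped injectively by one of them~\cite{NSS}.
\item A submodular function on the down-sets of a given preorder can be
minimized in polynomial time, given an evaluation oracle~\cite{Schrijver}.
\end{itemize}

\section{Characterizing fixed-parameter tractability}\label{sec:fpt}

This section proves the main result.

\begin{theorem}\label{thm:fpt}
Let $\Gamma$ be a language over a finite domain. If $\Gamma$ is tame, then
\pls{\Gamma} can be solved in time $2^{O(k^2)}n^{O(1)}$. Otherwise
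\pls{\Gamma} is \textup{W[1]}-hard, even with polynomially bounded integer
weights, and under ETH it cannot be solved in time $F(k)n^{o(k)}$ for any
computable $F$. It is decidable which case holds.
\end{theorem}

We first study edges (Lemmas~\ref{lem:inv}--\ref{lem:sub}), then give the
algorithm (Lemmas~\ref{lem:pre} and~\ref{lem:alg}), and finally prove hardness
(Lemma~\ref{lem:hard}). In the next four lemmas, operations and expressibility
refer to a fixed relative core $\Delta$. The first lemma is the reason for
passing to $\Delta$: the operations of type $(1,1)$ can be undone there.

\begin{lemma}\label{lem:inv}
Let $p$ be admissible of type $(1,1)$.
\begin{enumerate}
\item[(a)] There is an admissible $p^-$ of type $(1,1)$ such that
$p^-(p(z;y);y)=z$ for all $z$ and all regular $y$.
\item[(b)] If $y$ is regular and an expressible $\delta$ is finite at $z$ and
$y$, then $\delta(p(z;y))=\delta(z)$. That is, $\delta$ is constant on
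$N(z,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $b=P(\sigma)\in C_\sigma$ be regular, and put $w_\tau=e_\tau(P(\tau))$
for every sort $\tau$. Then $w_\sigma=b$. Giving each variable of sort $\tau$
the value $w_\tau$ is feasible in every $\Gamma^\Lambda$-formula. Since $e$ is
admissible, such a formula has the same minimum over $\Delta$ as over
$\Gamma^\Lambda$. It follows that $Q_\tau(a)=p_\tau(e_\tau(a);w_\tau)$ is a
unary admissible operation of $\Gamma^\Lambda$. So $Q_\sigma$ is injective on
$C_\sigma$, which means that $p_\sigma(\cdot\,;b)$ permutes $C_\sigma$.
Iterating $p$ in its first argument $|D|!-1$ times gives $p^-$.

(b) By (a), the maps $p(\cdot\,;y)$ form a group as $p$ varies. The orbit of
$z$ is $N(z,y)$. Let $z'$ minimize $\delta$ on this orbit. By~\eqref{eq:avg},
$\delta(p(z';y))=\delta(z')$ for every $p$, and the points $p(z';y)$ exhaust
the orbit.
\qed\end{proof}

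Let $(s,t)$ be an edge. A function with set of minimizers $N(s,t)$, as in
Lemma~\ref{lem:dual}(c), is constant on $N(t,s)$, and the same holds with $s$
and $t$ exchanged. After scaling, we see that \emph{both $h$ and $-h$ agree on
$Z(s,t)$ with expressible functions}. We use this freely.

Suppose that we delete or repeat coordinates of an edge, or add coordinates in
which $s$ and $t$ have the same regular value. The sets $Z(s,t)$, $N(s,t)$ and
$N(t,s)$ change in the same way, because admissible operations act
coordinatewise and are idempotent. So the new pair is an edge, with the same
heights, provided that the last two sets stay disjoint. By
Lemma~\ref{lem:inv}(b), they do if some constraint on the retained coordinates
takes different finite values at $s$ and $t$.

The next lemma shows that improvement is always possible along an edge, much as
in the simplex method.

\begin{lemma}\label{lem:edge}
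Let $s,t_0$ be regular, and let $\delta$ be expressible with
$\delta(t_0)<\delta(s)<\infty$. Then there is an edge $(s,t)$ with
$t\in Z(s,t_0)$ and $\delta(t)<\delta(s)$.
\end{lemma}
\begin{proof}
Assume that $\delta(s)=0$. Among the tuples $t\in Z(s,t_0)$ with
$\delta(t)<0$, choose one for which $Z=Z(s,t)$ is smallest. Put $N=N(s,t)$. Let
$\eta$ be expressible and finite on $Z$, with minimum $0$ attained exactly on
$N$. Call $z\in Z$ a \emph{generator} if $Z(s,z)=Z$. Every $z\in Z$ with
$\delta(z)<0$ is a generator.

We make the following claim. Let $\gamma$ be expressible and finite on $Z$,
with $\gamma(s)=0$. Suppose that $\gamma$ is negative somewhere on $Z$, and
only at generators. Then $\gamma=-\alpha\eta$ on $Z$ for some $\alpha>0$.

To see this, note that $\gamma$ vanishes on $N$ by Lemma~\ref{lem:inv}(b). Let
$\alpha>0$ be the maximum of $-\gamma/\eta$ on $Z\setminus N$. Then
$\gamma+\alpha\eta$ is nonnegative on $Z$, and it vanishes at $s$ and at a
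generator. By Lemma~\ref{lem:dual}(c), it vanishes on all of $Z$.

Applied to $\delta$, the claim shows that $\delta$ is negative on
$Z\setminus N$. Hence every $z\in Z\setminus N$ is a generator. Fix such a $z$.
Let $\gamma$ be expressible and finite on $Z$, with set of minimizers $N(z,s)$
and with $\gamma(s)=0$. Since $\delta$ is constant on $N(z,s)$, we have
$s\notin N(z,s)$, and so $\gamma(z)<0$. Also $\gamma$ vanishes on $N$, so the
claim applies. It shows that $N(z,s)$ is the set of maximizers of $\eta$ on
$Z$. This set is disjoint from $N$, contains $z$, and does not depend on the
choice of $z\in Z\setminus N$. Therefore it equals $Z\setminus N$. Taking $z=t$
finishes the proof.
\qed\end{proof}

Now consider two edges $(s_1,t_1)$ and $(s_2,t_2)$, with sets $Z_1,Z_2$ and
heights $h_1,h_2$. The four points of $\{s_1,t_1\}\times\{s_2,t_2\}$ are the
\emph{corners}. Two corners are \emph{adjacent} if they differ in one
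component, and \emph{opposite} if they differ in both.

\begin{lemma}\label{lem:square}
Let $\delta$ be expressible and finite at two opposite corners. Let
$z\in Z_1\times Z_2$ satisfy $\delta(z)<\infty$, and let $u$ be the corner with
the same two heights as $z$. If $\delta$ is finite at a corner adjacent to $u$,
then $\delta(u)=\delta(z)$.
\end{lemma}
\begin{proof}
By symmetry, assume that $u=(s_1,s_2)$ and that $\delta$ is finite at
$(s_1,t_2)$. One of the two given opposite corners, say $y$, has first
component $t_1$. Write $z_1=p(s_1;t_1)$. Then $p^-(z;y)=(s_1,z_2')$ for some
$z_2'\in Z_2$. Lemma~\ref{lem:inv}(b) gives $\delta(s_1,z_2')=\delta(z)$ and
$h_2(z_2')=h_2(z_2)=0$. So we can write $z_2'=q(s_2;t_2)$. By idempotence,
$q^-((s_1,z_2');(s_1,t_2))=(s_1,s_2)$. This step also leaves $\delta$
unchanged.
\qed\end{proof}

\begin{lemma}\label{lem:sub}
Suppose that $h_1(p(s_1,t_1))=h_2(p(t_2,s_2))$ for some admissible $p$ of type
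$(2,0)$. Then every expressible $\delta$ satisfies
\[
\delta(s_1,s_2)+\delta(t_1,t_2)\le\delta(s_1,t_2)+\delta(t_1,s_2).
\]
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite. Let
$Y=Z((s_1,t_2),(t_1,s_2))$. By Lemma~\ref{lem:dual}(c), an expressible function
that attains its finite minimum on $Y$ at both $(s_1,t_2)$ and $(t_1,s_2)$ is
constant on $Y$. The function $h_1+h_2$ equals $1$ at these two points, and by
hypothesis it is not constant on $Y$. Applying the previous sentence to
$\pm(h_1+h_2)$ shows that it takes both the values $0$ and $2$ on $Y$.
Lemma~\ref{lem:square}, applied to a function whose set of minimizers is $Y$,
now shows that $Y$ contains all four corners.

Hence $\delta$ is finite at all corners. By Lemma~\ref{lem:square}, there are
rationals $c_0,\dots,c_3$ with $\delta=c_0+c_1h_1+c_2h_2+c_3h_1h_2$ on $Y$. We
must show that $c_3\le0$. If $c_3>0$, then adding multiples of $h_1$ and $h_2$
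gives an expressible function equal to $c_3(h_1h_2-h_1/2-h_2/2)$ on $Y$. This
function is minimized at $(s_1,t_2)$ and $(t_1,s_2)$ but is not constant, a
contradiction.
\qed\end{proof}

We turn to the algorithm. We delete variables that occur in no constraint. A
\emph{move} from a feasible assignment $f$ is a set $M$ of pairs $(x,a)$ with
$a\ne f(x)$, in which no variable occurs twice. The changed assignment is
$f^M$, and $M$ is \emph{feasible} if $f^M$ is. An \emph{atom at $(x,a)$} is a
move of size at most $k$ that is inclusion-minimal among the feasible moves
containing $(x,a)$.

Atoms can be found by branching. Start from $\{(x,a)\}$. While some constraint
has infinite cost, branch on a new value for one of its unchanged variables.
Stop at depth $k$, and discard the results that are not minimal. So each
variable $x$ has at most $\kappa=(r|D|)^k$ atoms, over all values $a$, and they
can be listed in time $2^{O(k)}n^{O(1)}$.

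The first stage of the algorithm moves the input into a relative core. A single
retraction might destroy every nearby improvement, so we compute a short list
of them.

\begin{lemma}\label{lem:pre}
Given $(I,f,k)$, one can in time $2^{O(k)}n^{O(1)}$ turn $I$ into a
$\Gamma^\Lambda$-formula with $|\Lambda|=O(n)$, and compute $O(n)$ pairs
$(f',(C_x)_{x\in V})$ with the following properties.
\begin{enumerate}
\item[(i)] For each pair there is a relative core, obtained from
$\Gamma^\Lambda$, in which every variable $x$ has domain $C_x$. The assignment
$f'$ is feasible and regular in it.
\item[(ii)] If $f$ can be improved within distance $k$, then for some pair
either $I(f')<I(f)$, or $I(f')=I(f)$ and there is a regular $g'$ with
$I(g')<I(f')$ and $\dist(f',g')\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $(x,a)$ that has an atom, choose one such atom $K$. The assignments
$w_\lambda$ are $f$ and these assignments $f^K$. If $g$ is feasible and
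$\dist(f,g)\le k$, then $g(x)$ is an entry of $\sigma_x$ for every $x$.

Let $m=|D|$. The admissible operations of $\Gamma$ of type $(1,m)$ form a
finite monoid under $(pq)(z;\ov y)=p(q(z;\ov y);\ov y)$. Let $\mathcal P$
consist of those $p$ such that, for every $\ov y\in D^m$, the rank of
$p(\cdot\,;\ov y)$ is the least possible in this monoid. Multiplying one
operation of least rank for each $\ov y$ shows that $\mathcal P$ is nonempty.
Any product with a factor in $\mathcal P$ lies in $\mathcal P$. The product of
$j$ independent samples from the distribution of Lemma~\ref{lem:dual}(b)
satisfies~\eqref{eq:avg}, and it lies in $\mathcal P$ with probability tending
to $1$. By compactness, some distribution on $\mathcal P$
satisfies~\eqref{eq:avg}.

For a variable $x$, choose $\lambda_1,\dots,\lambda_m$ so that every entry of
$\sigma_x$ is among the $\sigma_x(\lambda_i)$. For $p\in\mathcal P$, define
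\[
Q^{p,x}_\sigma(z)=p(z;\sigma(\lambda_1),\dots,\sigma(\lambda_m)).
\]
This is a unary admissible operation of $\Gamma^\Lambda$. It has the least
possible rank at $\sigma_x$. Indeed, by Lemma~\ref{lem:core}(b), any other one
has the form $P(\cdot\,;\sigma)$. Identifying the arguments of $P$ in which
$\sigma_x$ has equal entries gives an operation of type $(1,m)$ that induces
the same map at $\sigma_x$.

Call a set $\mathcal Q$ of unary admissible operations of $\Gamma^\Lambda$
\emph{safe} if some distribution on $\mathcal Q$ satisfies
$\mathbb E_Q\,\varphi(Q(a))\le\varphi(a)$ for every constraint $\varphi$ of $I$
and every tuple $a$ of finite cost on its scope. This is a linear system with
$O(n)$ inequalities. A basic solution can be found in polynomial time, and its
support is a safe subset of size $O(n)$. We store the operations only at the
sorts $\sigma_x$.

Start with $\mathcal Q=\{\textup{id}\}$. For each variable $x$ in turn, form
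the set $\{Q^{p,x}\circ Q\mid p\in\mathcal P,\ Q\in\mathcal Q\}$. It is safe by
the choice of $\mathcal P$. Replace $\mathcal Q$ by the support of a basic
solution for this set. At the end, every $Q\in\mathcal Q$ has the least
possible rank at every $\sigma_x$. We output the pairs
$(Q(f),(Q_{\sigma_x}(D))_x)$.

Some retraction has the same images as $Q$ at the sorts $\sigma_x$. In the
resulting relative core, $Q(g)$ is regular for every feasible $g$ within
distance $k$ of $f$, by Lemma~\ref{lem:core}(b). This proves (i). For (ii), let
$g$ be such an assignment with $I(g)<I(f)$. The final distribution has support
$\mathcal Q$ and satisfies $\mathbb E\,I(Q(f))\le I(f)$ and
$\mathbb E\,I(Q(g))\le I(g)$. If no $Q$ has $I(Q(f))<I(f)$, then
$I(Q(f))=I(f)$ for all $Q\in\mathcal Q$. Choose $Q$ with $I(Q(g))\le I(g)$, and
put $g'=Q(g)$.
\qed\end{proof}

\begin{lemma}\label{lem:alg}
If $\Gamma$ is tame, then \pls{\Gamma} can be solved in time
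$2^{O(k^2)}n^{O(1)}$.
\end{lemma}
\begin{proof}
We run the procedure below for every pair given by Lemma~\ref{lem:pre}. We
return any assignment encountered that is better than the input one, and report
that there is no nearby improvement if none is encountered. So we may rename
$f'$ as $f$ and work in a relative core in which $f$ is regular. It suffices to
improve $f$ when some regular assignment within distance $k$ is better. By
Lemma~\ref{lem:core}(c), a finite table, depending only on $\Gamma$, tells us
whether a pair with at most $2r$ coordinates is an edge and whether it is
reversible. We write $f|U$ for the restriction of $f$ to a scope $U$.

\medskip\noindent
\textbf{The procedure.} First, try $f^K$ for every atom $K$.

Next, consider every scope $U_0$ and tuple $t_0$ such that $(f|U_0,t_0)$ is an
edge that is not reversible. We call this edge the \emph{root}. An atom $K$ is
\emph{compatible} if, for every scope $U$, the pair of concatenated tuples
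\begin{equation}\label{eq:compat}
\bigl((f|U_0,\ f|U),\ (t_0,\ f^K|U)\bigr)
\end{equation}
is an edge. The height of a point of such an edge equals the height of its
restriction to the root, since $N(s,t)$ and $N(t,s)$ restrict into the
corresponding sets of the root.

Compose the hash functions of~\cite{NSS} with all maps
$\{1,\dots,k\}\to\{1,\dots,\kappa\}$. This gives $2^{O(k^2)}n^{O(1)}$
colourings $\chi:V\to\{1,\dots,\kappa\}$, among which every pattern on every
set of at most $k$ variables occurs. For each $\chi$, let $K(x)$ be the
$\chi(x)$-th compatible atom of the variable $x$, if there is one. By repeated
deletion, find the largest $V'\subseteq V$ such that, for all $x\in V'$, the
atom $K(x)$ is defined and
\[
(y,b)\in K(x)\quad\text{implies}\quad y\in V'\ \text{ and }\
(y,b)\in K(y)\subseteq K(x).
\]
Each variable of $V'$ receives the same new value in all these atoms, so we may
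regard subsets of $V'$ as moves. Call $M\subseteq V'$ \emph{closed} if
$K(x)\subseteq M$ for all $x\in M$. The closed sets are the down-sets of the
preorder given by inclusion of the sets $K(x)$. We show next that they are
feasible and that $M\mapsto I(f^M)$ is submodular on them. The procedure
minimizes this function over all closed sets, of any size. The total running
time is as claimed.

\medskip\noindent
\textbf{Submodularity.} A \emph{block} is a class of variables of $V'$ with the
same atom $K(x)$. Let $M$ be closed, and let $B_1,B_2$ be distinct blocks
outside $M$ such that $M\cup B_1$ and $M\cup B_2$ are closed. We claim that
every constraint $\varphi$ of $I$ satisfies
\begin{equation}\label{eq:diamond}
\varphi(f^M)+\varphi(f^{M\cup B_1\cup B_2})\le
\varphi(f^{M\cup B_1})+\varphi(f^{M\cup B_2}).
\end{equation}
Let $U$ be the scope of $\varphi$. For $i=1,2$, let $(s_i,t_i)$ be the
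edge~\eqref{eq:compat} for $U$ and the atom of $B_i$. The root is not
reversible and determines the heights of both edges, so the hypothesis of
Lemma~\ref{lem:sub} holds. Let $\delta(X_1,X_2)$ be the value of $\varphi$ when
its variables in $B_i$ are read from the $U$-part of $X_i$, and its other
variables are fixed to their values in $f^M$. This function is expressible, and
Lemma~\ref{lem:sub} gives~\eqref{eq:diamond}.

Feasibility follows by induction on the size of a closed set. The empty set and
the sets $K(x)$ are feasible. Any other closed set has two maximal blocks
$B_1,B_2$. Removing either one leaves a smaller closed set,
so~\eqref{eq:diamond} shows that the set is feasible. For submodularity, let
$A,A'$ be closed. Starting from $A\cap A'$, add the blocks of $A\setminus A'$
and those of $A'\setminus A$ one at a time, each list in an order consistent
with the preorder. Summing~\eqref{eq:diamond} over the resulting grid gives
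$I(f^{A\cap A'})+I(f^{A\cup A'})\le I(f^A)+I(f^{A'})$.

\medskip\noindent
\textbf{Correctness.} Let $g$ be a regular assignment with $I(g)<I(f)$, as
close to $f$ as possible. Every member of $Z(f,g)$ is regular and agrees with
$f$ wherever $g$ does. So, by Lemma~\ref{lem:edge}, we may assume that $(f,g)$
is an edge. Write $g=f^S$, where $|S|\le k$.

Some constraint takes different values at $f$ and $g$. Let $U_0$ be its scope,
and put $t_0=g|U_0$. By the remarks before Lemma~\ref{lem:edge}, the pair
$(f|U_0,t_0)$ is an edge with the same heights as $(f,g)$. So
is~\eqref{eq:compat}, for every move $K\subseteq S$ and every scope $U$.

\textbf{Case 1:} $(f,g)$ is reversible. Then the edges~\eqref{eq:compat} with
$K=S$ are reversible, and hence flip separable. Suppose that $M$ is a feasible,
nonempty, proper subset of $S$. Summing~\eqref{eq:flip} over the constraints
gives
\[
I(f^M)+I(f^{S\setminus M})\le I(f)+I(g)<2I(f).
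\]
So $f^M$ or $f^{S\setminus M}$ is better than $f$, contrary to the choice of
$g$. Thus $S$ is an atom, and the procedure tries it.

\textbf{Case 2:} $(f,g)$ is not reversible. Then $(f|U_0,t_0)$ is one of the
roots considered. Let $A,A'\subseteq S$ be feasible. Apply Lemma~\ref{lem:sub}
to two copies of $(f,g)$, with $\delta(X_1,X_2)$ the value of $I$ when the
variables of $A\setminus A'$ are read from $X_1$, those of $A'\setminus A$ are
read from $X_2$, and the others are fixed as in $f^{A\cap A'}$. It shows that
$A\cap A'$ is feasible.

Hence each $(x,a)\in S$ lies in a least feasible subset of $S$. This subset is
a compatible atom at $(x,a)$, and some colouring selects it as $K(x)$ for all
$(x,a)\in S$ at once. Because these subsets are least, no variable of $S$ is
deleted. So $S$ is closed, and the procedure finds an assignment of cost at
most $I(g)$.
\qed\end{proof}

It remains to prove hardness. Auxiliary variables need care here. If they were
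attached to the edges of the input graph, then selecting one vertex could
change unboundedly many of them. A failure of~\eqref{eq:flip} gives an edge
gadget that consists of a single constraint, so all auxiliary variables can be
attached to vertices.

\begin{lemma}\label{lem:hard}
Suppose that a relative core of $\Gamma$ has a reversible edge, with any number
of coordinates, that is not flip separable. Then the lower bounds of
Theorem~\ref{thm:fpt} hold for $\Gamma$.
\end{lemma}
\begin{proof}
Let $(s,t)$ be the edge, let $Z=Z(s,t)$, and let $\varphi$ and $L$
violate~\eqref{eq:flip}. Let $\psi(X,X')$ be $\varphi$ with the coordinates in
$L$ read from $X$ and the others from $X'$. Then $\psi$ is finite at $(s,s)$,
$(t,s)$ and $(t,t)$. Choose rationals $c_0,c_1,c_2$ so that
\[
\theta(X,X')=\psi(X,X')+c_0+c_1h(X)+c_2h(X')
\]
vanishes at these three corners. The failure of~\eqref{eq:flip} says that
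$\theta(s,t)>0$. Put $\varepsilon=\min(1,\theta(s,t))$. By
Lemma~\ref{lem:square}, $\theta\ge0$ on $Z\times Z$, and
$\theta(X,X')\ge\varepsilon$ there whenever $h(X)<h(X')$.

Let $\rho(X,\ov X)$ be expressible, with minimum $0$ attained exactly on
$Y=Z((s,t),(t,s))$. Since the edge is reversible, $h(X)+h(\ov X)=1$ on $Y$.

Let $(G,k)$ be an instance of \textsc{Independent Set}. Take tuples of
variables $X_v,\ov X_v$ for each $v\in V(G)\cup\{0\}$, where $0$ is a new
index. Consider
\begin{multline*}
W_2\sum_{v\in V(G)\cup\{0\}}\rho(X_v,\ov X_v)
+W_1\Bigl(\sum_{v\in V(G)}\theta(X_0,X_v)
+\sum_{uv\in E(G)}\theta(\ov X_u,X_v)\Bigr)\\
+(2k-1)\,h(X_0)-2\sum_{v\in V(G)}h(X_v),
\end{multline*}
where each edge of $G$ is oriented arbitrarily and $W_1>2|V(G)|/\varepsilon$.

We turn this into a formula $J$ over the relative core. Expand every $\theta$,
and collect the multiples of $h$ on each tuple into a single term. Replace this
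term by a nonnegative multiple of one of two fixed expressible functions that
agree with $h$ and $-h$ on $Z$. Write out these functions and $\rho$ with
private auxiliary variables. The variables of $J$ now form groups of bounded
size, one for each $v\in V(G)\cup\{0\}$. The only constraints between groups
are the copies of $\psi$. We choose $W_2$, polynomial in the size of the
instance, so large that the cost is positive whenever some $(X_v,\ov X_v)$ lies
outside $Y$.

A group is \emph{off} if $(X_v,\ov X_v)=(s,t)$ and \emph{on} if
$(X_v,\ov X_v)=(t,s)$, with optimal values on its auxiliary variables in both
cases. Let $f$ switch all groups off, so that $J(f)=0$.

If $T$ is an independent set of size $k$, switch on the groups of
$T\cup\{0\}$. No term $\theta$ is evaluated at $(s,t)$, so the cost becomes
$-1$. Only $O(k)$ variables change.

Conversely, suppose that some assignment has negative cost. All its pairs
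$(X_v,\ov X_v)$ lie in $Y$. By the choice of $W_1$, no term $\theta(X,X')$ has
$h(X)<h(X')$. Hence $T=\{v\in V(G)\mid h(X_v)=1\}$ is independent, and it is
empty unless $h(X_0)=1$. The cost is at least $(2k-1)h(X_0)-2|T|$, so
$|T|\ge k$. Thus $f$ is optimal if $G$ has no independent set of size $k$.

Finally, pass to $J^\sharp$ and the assignment $(f,z_0)$ by
Lemma~\ref{lem:core}(a). Forget the sorts, remove the equalities and clear the
denominators, which are bounded. The result is an input of \pls{\Gamma} with
polynomially bounded integer weights and with parameter $O(k)$. Both lower
bounds follow.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:fpt}]
By Lemmas~\ref{lem:alg} and~\ref{lem:hard}, only decidability remains. Suppose
that an edge with sorts $\sigma_1,\dots,\sigma_d$, where $d\le2r$, shows that
$\Gamma$ is not tame. Merge the elements of $\Lambda$ on which all the
$\sigma_i$ agree. By Lemma~\ref{lem:core}(b), this does not change the
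restrictions of the unary admissible operations to these sorts. So the new
language has a retraction with the same sets $C_{\sigma_i}$. By
Lemma~\ref{lem:core}(c), the same pair is still a reversible edge, and the same
constraint violates~\eqref{eq:flip}. It therefore suffices to examine the
finitely many relative cores with $|\Lambda|\le|D|^{2r}$, which can be done by
Lemma~\ref{lem:dual}(a).
\qed\end{proof}

\section{Characterizing polynomial-time solvability}\label{sec:poly}

We now treat $k$ as an ordinary part of the input, and take the weights to be
integers written in unary. Let $\Gamma^1$ denote $\Gamma^\Lambda$ with
$|\Lambda|=1$. Its formulas are the $\Gamma$-formulas that come with one
feasible assignment. We use the VCSP dichotomy~\cite{Bulatov,KKR,KO,Zhuk}: for
every language, computing the minimum of a formula is either polynomial-time
solvable or NP-hard.

\begin{theorem}\label{thm:poly}
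Let $\Gamma$ be a language over a finite domain. If $\Gamma^1$ is on the
polynomial-time side of the VCSP dichotomy, then \pls{\Gamma} can be solved in
polynomial time. Otherwise \pls{\Gamma} is \textup{NP}-hard under Turing
reductions.
\end{theorem}
\begin{proof}
The dichotomy applies to $\Gamma^1$ as follows. Encode a value $a$ of sort
$\sigma$ by the pair $(\sigma,a)$, and give infinite cost to arguments of the
wrong sort. Add the finiteness relation of each function, to account for weight
zero. A formula of this one-sorted language either uses a variable with two
sorts, and is then infeasible, or is a $\Gamma^1$-formula.

Suppose that minima of $\Gamma^1$-formulas can be computed in polynomial time.
By Lemma~\ref{lem:core}(a), the same is true for a relative core obtained from
$\Gamma^1$. Read $(I,f)$ as a formula over this relative core, which does not
change the minimum. Fixing the variables to constants one at a time yields an
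optimal assignment. This solves \pls{\Gamma}.

Conversely, an algorithm for \pls{\Gamma} with $k=|V|$ either improves a
feasible assignment or shows that it is optimal. A formula has only
polynomially many possible costs. So polynomially many calls compute the
minimum of a $\Gamma^1$-formula.
\qed\end{proof}

Theorems~\ref{thm:fpt} and~\ref{thm:poly} divide the problems \pls{\Gamma} into
three classes: polynomial-time solvable, NP-hard but FPT, and W[1]-hard. The
middle class contains problems for which strict search is W[1]-hard, so the
question of Krokhin and Marx has a positive answer for fixed languages as well.

\begin{example}
Let $D=\{\bot,1,2,3\}$, and write $[x]=0$ if $x=\bot$ and $[x]=1$ otherwise.
Let $\Gamma$ consist of the unary costs $[x]$ and $-[x]$, the relation
$[x]\le[y]$, and the relation
$E=\{(\bot,\bot)\}\cup\{(i,j)\mid 1\le i,j\le3,\ i\ne j\}$. Improving the
all-$\bot$ assignment is NP-hard, as it includes 3-colouring a connected graph.
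Strict search is W[1]-hard, as it includes the bipartite \textsc{Vertex Cover}
instances of~\cite{KM}, with one side complemented. Permissive search is FPT.
Each component of the $E$-constraints is entirely $\bot$ or entirely coloured.
Freeze the uncoloured components that have more than $k$ variables or are not
3-colourable. Choosing the best state for the remaining components is a minimum
cut problem.
\end{example}

Without hard constraints, the middle class disappears.

\begin{corollary}\label{cor:finite}
Let $\Gamma$ be a language with only finite costs. Either optimal assignments
of $\Gamma$-formulas can be found in polynomial time, or the lower bounds of
Theorem~\ref{thm:fpt} hold for \pls{\Gamma}.
\end{corollary}
\begin{proof}
A language with finite costs is a \emph{core} if its unary admissible
operations are injective. We use two facts about such a core, with constants
allowed in formulas. For each value $b$ it expresses a unary function $u_b$
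whose only minimizer is $b$~\cite{HKP}. Moreover, either its formulas can be
optimized in polynomial time, or it expresses a binary function whose
minimizers are exactly $(a,b)$ and $(b,a)$, for some $a\ne b$~\cite{TZ}.

Take $\Lambda=D$, and let $\sigma\in D^\Lambda$ be the identity map. As all
costs are finite, every $\Gamma$-formula is a $\Gamma^\Lambda$-formula with
variables of sort $\sigma$. Hence the unary admissible operations of
$\Gamma^\Lambda$ at $\sigma$ are exactly those of $\Gamma$. In any relative
core obtained from $\Gamma^\Lambda$, the restriction of $\Gamma$ to $C_\sigma$
is therefore a core, it has the same minima as $\Gamma$, and all its values are
regular. If it can be optimized in polynomial time, we are done.

Otherwise, let $J$ be a formula that expresses the binary function above on the
variables $x,y$. Let $s$ and $t_0$ be optimal assignments of $J$ that give
$(x,y)$ the values $(a,b)$ and $(b,a)$, respectively. Lemma~\ref{lem:edge},
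with $\delta=u_b(x)$, gives an edge $(s,t)$ with $t\in Z(s,t_0)$ and
$t(x)\ne a$. All members of $Z(s,t_0)$ are optimal for $J$. So $t$ gives
$(x,y)$ the values $(b,a)$, and by Lemma~\ref{lem:inv}(b) the height on
$Z(s,t)$ is determined by the value of $x$.

For admissible $p$ of type $(2,0)$, optimality of $p(s,t)$ gives
$\{p(a,b),p(b,a)\}=\{a,b\}$. Hence the edge is reversible. For $L=\{x\}$,
neither $s^L$ nor $s^{\ov L}$ is optimal for $J$, so some constraint of $J$
violates~\eqref{eq:flip}. It is not one of the constants, since $s$ and $t$
agree on those. Lemma~\ref{lem:hard} applies.
\qed\end{proof}

\clearpage
\appendix
\section*{Appendix}

We prove the two lemmas stated in Section~\ref{sec:prelim}.

\begin{proof}[of Lemma~\ref{lem:dual}]
(a) Take a variable $(\sigma,u)$ of sort $\sigma$ for every sort $\sigma$ and
every $(\ell+m)$-tuple $u$ over its domain. An assignment to these variables is
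an operation. Suppose that $p$ is not admissible, as witnessed by a formula $J$
with optimal assignments $a_i$ and feasible assignments $b_j$. Replace each
variable $v$ of sort $\sigma$ in $J$ by
$(\sigma,(a_1(v),\dots,a_\ell(v),b_1(v),\dots,b_m(v)))$. The new formula has
cost $J(q(\ov a;\ov b))$ at an operation $q$. So all projections are feasible
for it, all admissible operations are optimal, and $p$ is not optimal. Let
$H_{\ell,m}$ be the sum of these formulas over all non-admissible $p$.

For decidability, consider the finitely many constraints on these variables
that are finite at all projections. An operation is a polymorphism if and only
if they are all finite at it. By the construction above, a polymorphism $p$
fails to be admissible if and only if these constraints can be weighted so that
the first $\ell$ projections are optimal and $p$ is not. This is a system of
linear inequalities in the weights.

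(b) It suffices to obtain~\eqref{eq:avg} for the cost functions of the
language. It then holds for formulas by summation, and for expressible
functions by extending $a$ and the $b_j$ optimally to the auxiliary variables.

Suppose that no distribution with the required support satisfies these finitely
many inequalities. By Farkas' lemma, some nonnegative rational combination of
the differences $\varphi(p(a;\ov b))-\varphi(a)$ is nonnegative for all
admissible $p$ of type $(1,m)$, and positive for one of them, say $p_0$. The
same combination of the terms $\varphi(p(a;\ov b))$ is a formula $J$ on the
variables of $H_{1,m}$. For large $W$, the first projection is optimal for
$J+WH_{1,m}$, all projections are feasible, and $p_0$ is not optimal. But $p_0$
is the result of applying $p_0$ to the projections. This contradicts its
admissibility.

(c) Let $\sigma_i$ be the sort of the $i$-th coordinate. In $H_{2,0}$ or
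$H_{1,1}$, make the $i$-th argument equal to the variable
$(\sigma_i,(s_i,t_i))$, and minimize over the remaining variables. The
resulting functions have the sets of minimizers $Z(s,t)$ and $N(s,t)$. They are
finite at $s$ and $t$ because the projections are feasible.

An expressible $\delta$ that is finite at $s$ and $t$ is finite on $Z(s,t)$,
since admissible operations are polymorphisms. Adding to $\delta$ a large
multiple of the function with minimizers $Z(s,t)$ gives an expressible function
whose minimizers are those of $\delta$ within $Z(s,t)$. The minimizers of any
expressible function are closed under the admissible operations of type
$(2,0)$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:core}]
(a) Let $H$ be the formula $H_{1,0}$ of $\Gamma^\Lambda$, shifted so that its
minimum is $0$, and denote its variables by $z_{\sigma,a}$. To obtain
$J^\sharp$, replace each constraint $x\in\{c\}$ of sort $\sigma$ by
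$x=z_{\sigma,c}$, and add $WH$. Here $W=O(\|J\|+1)$ is chosen so that every
positive value of $WH$ exceeds $2\|J\|$. Let $z_0$ be the identity operation.
Then $J^\sharp(a,z_0)=J(a)$.

Suppose that $\min J^\sharp\le\|J\|$, which is the case if $J$ has a feasible
assignment. Let $(a,z)$ be optimal for $J^\sharp$. By the choice of $W$, the
operation $z$ is optimal for $H$, that is, admissible. So $e\circ z$ permutes
every $C_\sigma$. Choose $j\ge1$ such that $(e\circ z)^{j+1}$ is the identity
on all these sets. Applying the admissible operation $(e\circ z)^j\circ e$ to
$(a,z)$ gives an optimal assignment whose values lie in the sets $C_\sigma$,
and in which $z_{\sigma,c}=c$ for all $c\in C_\sigma$. Its restriction to the
variables of $J$ is feasible for $J$ and has cost at most $\min J^\sharp$. Both
assertions about $\min J^\sharp$ follow.

(b) The equation $q_\sigma(\ov x;\ov y)=P(\ov x;\ov y,\sigma)$ defines a
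bijection between the operations $q$ of $\Gamma^\Lambda$ and the operations $P$
on $D$ with $|\Lambda|$ further arguments. A $\Gamma^\Lambda$-formula is a
$\Gamma$-formula with $|\Lambda|$ feasible assignments, so the two
admissibility conditions coincide.

(c) Admissible operations of $\Delta$ preserve the constants, so they are
idempotent. If $p$ is admissible for $\Delta$, then applying $e$ to all its
arguments gives an admissible operation of $\Gamma^\Lambda$. This is because a
$\Gamma^\Lambda$-formula has the same minimum over both languages. By (b), $p$
is therefore a restriction of an operation $P(\ov x;\ov y,\sigma)$ with $P$ a
polymorphism of $\Gamma$. Hence $p$ preserves regular values.

Conversely, let $q$ be admissible for $\Gamma^\Lambda$. Suppose that, on each
$C_{\sigma_i}$, it is idempotent and takes values in $C_{\sigma_i}$. The unary
admissible operation $\pi(x)=e(q(x,\dots,x))$ permutes every $C_\sigma$, and it
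is the identity on each $C_{\sigma_i}$. Choose $j\ge1$ such that $\pi^j$
inverts it on all the sets $C_\sigma$, and put $q'=\pi^j\circ e\circ q$. Then
$q'$ is admissible for $\Gamma^\Lambda$, takes values in the sets $C_\sigma$,
is idempotent on all of them, and agrees with $q$ on each $C_{\sigma_i}$.

We check that $q'$ restricts to an admissible operation of $\Delta$. Optimal
and feasible assignments of a $\Delta$-formula $J$, extended by $z_0$, are
respectively optimal and feasible for $J^\sharp$. Their image under $q'$ is
optimal for $J^\sharp$, and it has $z_{\sigma,c}=c$ for $c\in C_\sigma$. By
(a), its restriction is optimal for $J$.

Thus the restrictions of the admissible operations of $\Delta$ to
$\sigma_1,\dots,\sigma_d$ are exactly the restrictions of those operations
$P(\ov x;\ov y,\sigma)$ in (b) that preserve each $C_{\sigma_i}$ and are
idempotent on it. This family does not change when we merge two elements of
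$\Lambda$ on which all the $\sigma_i$ agree: in one direction identify two
arguments of $P$, and in the other add a dummy argument. The same holds for
regular values. After all such merges, $\Lambda$ can be identified with the
relation in the statement, and everything can be computed by
Lemma~\ref{lem:dual}(a).
\qed\end{proof}

\end{document}
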